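\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\title{A Short Proof that Uniform Point Sets are Locally Bridged}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The greedy spanner is sparse and light, but expensive to compute. Alewijnse, Bouts, ten Brink and Buchin showed that near-linear expected time suffices for $n$ uniformly random points in a $\sqrt n\times\sqrt n$ square. Their main theorem says that such a point set is locally-$O(\log n)$-bridged with high probability. A graph on these points is then a $t$-spanner as soon as all nearby pairs have $t$-paths.

We prove this theorem in about a page, using one rectangle of unit cells for each pair of locations and a union bound. The same argument lowers the radius to $O(\log^{2/3}n)$, which answers their question whether the bound can be improved. As a consequence, the greedy spanner of such a point set can be computed in $O(n\log^{4/3}n\,(\log\log n)^2)$ expected time.
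\end{abstract}

\section{Introduction}

Consider a graph on $n$ points in the plane in which each edge is weighted by its length, and fix $t>1$. A \emph{$t$-path} is a path at most $t$ times as long as the segment between its ends. The graph is a \emph{$t$-spanner} if every two points are joined by a $t$-path. The book~\cite{NS} surveys the constructions and uses of spanners. The \emph{greedy spanner} is built from the empty graph by repeatedly joining the closest pair that still lacks a $t$-path. It can be computed in $O(n^2\log n)$ time~\cite{BCFMS}, or in $O(n^2\log^2n)$ time and linear space~\cite{linear}.

Alewijnse, Bouts, ten Brink and Buchin~\cite{ABBB} obtained near-linear expected time for points drawn uniformly and independently from a $\sqrt n\times\sqrt n$ square. They call a point set \emph{locally-$\lambda$-bridged} if, roughly, every trip longer than $\lambda$ can make use of an edge near its start that all $t$-spanners must contain. Their main theorem~\cite[Theorem~4]{ABBB} provides a constant $c_t$ such that, for every $c>0$ and all large $n$, the random point set is locally-$(c\cdot c_t\log n)$-bridged with probability at least $1-n^{-c}$. From it they derive expected times of $O(n\log^2n\,(\log\log n)^2)$ for computing the greedy spanner and $O((n+|E|)\log^2n\log\log n)$ for testing whether an edge set $E$ is a $t$-spanner.

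Their proof is the only one we know of. It surrounds each point by narrow cones, shows that one edge can serve a whole cone, and rotates or discards the cones that meet the boundary of the square. In each cone it looks for two boxes that hold one point each inside an otherwise empty ellipse. These trials are dependent, which is handled by a Chernoff bound and estimates of conditional probabilities.

Later work on spanners of random points has other aims. Bar-On and Carmi~\cite{BC} analyze a variant of the greedy spanner. Their $O(n\log n)$ expected time bound for the exact greedy spanner rests on an experimentally supported assumption, and they do not consider bridgedness. Frieze and Pegden~\cite{FP} study sparse spanners of randomly embedded random graphs.

We keep the basic trial of~\cite{ABBB}, two points in prescribed spots with nothing else nearby, and replace the argument around it. A union bound can afford polynomially many pairs of locations, so we treat each pair separately and need no cones. Every segment in a square is the hypotenuse of an isosceles right triangle in that square, so the boundary needs no separate treatment. A union bound can also afford one more factor $n$, so the standard Poisson comparison~\cite[Section~5.4]{MU} makes the trials independent.

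Finally, stepping a distance $h$ aside on a trip of length $\lambda$ costs only $O(h^2/\lambda)$. This leaves room for $\Omega(\lambda^{3/2})$ trials, and so $\lambda=O(\log^{2/3}n)$ suffices. The improvement is what gives the theorem for \emph{every} $c>0$, however small. (The constants chosen in~\cite{ABBB} give a radius proportional to $(c+14)\log n$.) Our radius is also polynomial in $t^2/(t-1)$, where the earlier one is exponential.

Section~\ref{sec:bridging} recalls bridgedness and proves the one geometric lemma that we need. Section~\ref{sec:uniform} proves the theorem. Section~\ref{sec:algorithms}, which is not part of that proof, derives the algorithmic consequences.

\section{Bridging Points}\label{sec:bridging}

The definitions below are those of~\cite{ABBB}, except that we let the bridged locations lie outside the point set. Let $P\subset\mathbb R^2$ be finite and let $t>1$. We write $|uv|$ for Euclidean distance and $\delta(u,v)$ for distance in the graph under consideration. Logarithms are natural.

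The \emph{ellipse} of two distinct points $p,q\in P$ is $\{z:|pz|+|zq|\le t|pq|\}$. The pair $(p,q)$ is \emph{mandatory} if its ellipse contains no third point of $P$. A $t$-path from $p$ to $q$ cannot leave the ellipse, so the only possible $t$-path for a mandatory pair is the edge $pq$. For four distinct points, $(p,q)$ \emph{bridges} $(a,b)$ if
\begin{equation}\label{eq:bridge}
t|ap|+|pq|+t|qb|\le t|ab|.
\end{equation}
The set $P$ is \emph{locally-$\lambda$-bridged} if every pair $(a,b)$ of points of $P$ with $|ab|>\lambda$ is bridged by a mandatory pair $(p,q)$ with $|ap|,|aq|\le\lambda$. This property is preserved when $\lambda$ increases.

The first lemma, due to~\cite{ABBB}, explains the definition. We use it only in Section~\ref{sec:algorithms}.

\begin{lemma}\label{lem:local}
Let $P$ be locally-$\lambda$-bridged. A graph on $P$ in which all pairs at distance at most $\lambda$ have $t$-paths is a $t$-spanner.
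\end{lemma}
\begin{proof}
We use induction on $|ab|$. Let $|ab|>\lambda$ and let the mandatory pair $(p,q)$ bridge $(a,b)$. By~\eqref{eq:bridge}, $|ap|,|qb|<|ab|$. Also $|pq|<|ab|$, since otherwise~\eqref{eq:bridge} gives
$|pa|+|aq|\le|ap|+|qb|+|ab|\le(2-1/t)|pq|\le t|pq|$,
which puts $a$ in the ellipse of $(p,q)$. So all three pairs have $t$-paths and $pq$ is an edge. Now~\eqref{eq:bridge} gives a $t$-path for $(a,b)$.
\end{proof}

The second lemma tells us where to look for bridging pairs.

\begin{lemma}\label{lem:rectangle}
Let $0<h\le m$, and let $a,b$ be points of a square $Q$ with $|ab|\ge3m$. There are Cartesian coordinates in which $a=(0,0)$, $b=(|ab|,0)$, and the rectangle $R=[m,2m]\times[0,h]$ lies in $Q$. For all $p,q\in R$, with first coordinates $x_p,x_q$, we have
\begin{equation}\label{eq:detour}
|ap|+|qb|\le|ab|-(x_q-x_p)+h^2/m.
\end{equation}
\end{lemma}
\begin{proof}
Start with axes parallel to the sides of $Q$. Write $a=o-(u,v)$ and $b=o+(u,v)$, where by symmetry $|u|\ge|v|$. Both points $o\pm(-v,u)$ have their first coordinate between those of $a$ and $b$. As $|u|$ is at most half the side of $Q$, one of the two lies in $Q$. Thus $Q$ contains an isosceles right triangle with hypotenuse $ab$. In suitable coordinates this triangle is $\{(x,y):0\le y\le\min(x,|ab|-x)\}$, which contains $R$.

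Since $\sqrt{x^2+y^2}\le x+y^2/(2x)$ for $x>0$, we have $|ap|\le x_p+h^2/(2m)$ and $|qb|\le|ab|-x_q+h^2/(2m)$. Their sum is~\eqref{eq:detour}.
\end{proof}

\section{Uniform Point Sets}\label{sec:uniform}

\begin{theorem}\label{thm:main}
Let $t>1$, $c>0$, $C=\lceil16t^2/(t-1)\rceil$ and $n\ge4C^2$, and put
\[
s=\bigl\lceil((c+5)\log n)^{1/3}\bigr\rceil,\qquad\lambda=4C^3s^2.
\]
Let $P$ consist of $n$ independent uniform points in a $\sqrt n\times\sqrt n$ square $Q$. With probability at least $1-n^{-c}$:
\begin{quote}
$(*)$\quad every pair $(a,b)$ of points of $Q$ with $|ab|\ge\lambda$ is bridged by a mandatory pair $(p,q)$ of $P$ with $|ap|,|aq|\le\lambda$.
\end{quote}
In particular, $P$ is then locally-$\lambda$-bridged.
\end{theorem}

For any fixed $t>1$ and $c>0$ we have $\lambda=O(\log^{2/3}n)$, so $\lambda\le c\log n$ for all large $n$. Hence Theorem~\ref{thm:main} contains \cite[Theorem~4]{ABBB}, with $c_t=1$.

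The plan is to cut the rectangle of Lemma~\ref{lem:rectangle} into unit cells. Each cell has a constant chance of holding a mandatory pair that bridges $(a,b)$ with some slack. The slack lets us restrict the union bound to a finite grid of locations $a,b$.

We use two standard facts about the unit-rate Poisson process on $Q$~\cite{Kingman}. The numbers of points in disjoint regions are independent Poisson variables whose means are the areas of the regions. Conditioned on having $n$ points in total, the process is distributed as $P$.

\begin{proof}
Put $r=1/C$, $h=Cs$ and $m=C^3s^2$. Then $h\le m$ are integers, $\lambda=4m$ and $h^2/m=r$. The choice of $C$ gives $\frac{t-1}{2t}\ge8tr$, and hence $tr<1/16$.

\subsubsection{Cells in a Rectangle.}
Fix $a,b\in Q$ with $|ab|\ge3m$. Take the coordinates and the rectangle $R$ of Lemma~\ref{lem:rectangle}, and cut $R$ into $mh$ open unit cells. In each cell draw two discs of radius $r$, centered at distance $\frac1{4t}$ to the left and to the right of the center of the cell. They are disjoint and lie in the cell. The cell is a \emph{success} if it contains exactly two points, a point $p$ in the left disc and a point $q$ in the right disc.

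In a success, $|pq|\le\frac1{2t}+2r$ and $x_q-x_p\ge\frac1{2t}-2r$. The ellipse of $(p,q)$ lies within distance $t|pq|/2$ of the midpoint of $pq$, and hence within distance $\frac14+tr+r<\frac12$ of the center of the cell. So $(p,q)$ is mandatory. By~\eqref{eq:detour},
\begin{equation}\label{eq:slack}
\begin{aligned}
t|ap|+|pq|+t|qb|-t|ab|
&\le\Bigl(\frac1{2t}+2r\Bigr)-t\Bigl(\frac1{2t}-2r\Bigr)+tr\\
&\le5tr-\frac{t-1}{2t}\le-3tr.
\end{aligned}
\end{equation}

\subsubsection{Probability of Success.}
In the Poisson process the cells are successes independently, each with probability $(\pi r^2)^2e^{-1}\ge r^4$. So the probability that $R$ has no success is at most
\[
e^{-r^4mh}=e^{-s^3}\le n^{-c-5}.
\]
The process has exactly $n$ points with probability $e^{-n}n^n/n!\ge1/(e\sqrt n)\ge1/n$, by Stirling's bound. Conditioning on this event multiplies any probability by at most $n$. For $P$, therefore, $R$ has no success with probability at most $n^{-c-4}$.

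\subsubsection{Conclusion.}
Divide $Q$ into $n\times n$ equal squares and let $N$ be the set of their $n^2$ centers. By a union bound over at most $n^4$ pairs, with probability at least $1-n^{-c}$ the rectangle of every ordered pair of points of $N$ at distance at least $3m$ has a success. Assume that this happens.

Let $a,b\in Q$ with $|ab|\ge4m$. Choose $a',b'\in N$ with $|aa'|,|bb'|\le n^{-1/2}\le r/2$. Then $|a'b'|\ge3m$, so the rectangle of $(a',b')$ contains a mandatory pair $(p,q)$ satisfying~\eqref{eq:slack} for $(a',b')$. Replacing $a',b'$ by $a,b$ changes the left side of~\eqref{eq:slack} by at most $4t\cdot r/2=2tr$, so~\eqref{eq:bridge} holds. The points $p,q$ are at distance at least $m$ from $a'$ and $b'$, so they differ from $a$ and $b$. Their distance from $a$ is at most $2m+h+r/2<4m=\lambda$. This proves $(*)$.
\end{proof}

\section{Algorithms}\label{sec:algorithms}

We now recover the algorithmic results of~\cite{ABBB} with the smaller radius. The grid and the local searches below come from that paper, and our test is its path-hyperbola test restricted to a circle. We work in the real RAM model, treat $t$ as a constant, and take $\lambda=\Theta(\log^{2/3}n)$ from Theorem~\ref{thm:main} with $c=5$. The algorithms are correct for every $P\subset Q$. Expected times refer to uniform $P$.

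We first sort $P$ into a grid of $\lambda\times\lambda$ buckets in $O(n\log n)$ time. Call $P$ \emph{typical} if $(*)$ holds and each bucket has at most $6\lambda^2$ points. By Chernoff's bound~\cite[Theorem~4.4]{MU}, a given bucket has more with probability at most $2^{-6\lambda^2}$. So $P$ is typical with probability $1-O(n^{-5})$. Everything below takes $O(n^5)$ time in the worst case, so atypical sets add only $O(1)$ to the expected time.

A \emph{local search} from $a\in P$ runs Dijkstra's algorithm on the subgraph induced by the points within distance $t\lambda$ of $a$. It yields distances $d_a(q)\ge\delta(a,q)$, taken to be infinite for points not reached, with equality whenever $\delta(a,q)\le t\lambda$. On typical $P$ it takes $O((\lambda^2+e_a)\log\lambda)$ time, where $e_a$ is the total degree of the points involved.

\subsection{Testing $t$-spanners}

\begin{theorem}\label{thm:test}
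For uniform $P$, one can decide whether a given graph $(P,E)$ is a $t$-spanner in $O((n+|E|)\log^{4/3}n\log\log n)$ expected time.
\end{theorem}
\begin{proof}
Run a local search from each $a\in P$ and check that
\begin{enumerate}
\item[(i)] $d_a(q)\le t|aq|$ for all $q\in P$ with $|aq|\le\lambda$;
\item[(ii)] for each $z\in Q$ with $|az|=\lambda$, some $q\in P\setminus\{a\}$ has $d_a(q)+t|qz|\le t\lambda$.
\end{enumerate}
In (ii), each $q$ covers the intersection of a circle with a disc, which is an arc. So (ii) can be checked by sorting the endpoints of the arcs. On typical $P$ we have $\sum_ae_a=O(\lambda^2|E|)$, and the total time is $O((n+|E|)\lambda^2\log\lambda)$.

If (i) fails somewhere, the graph is not a $t$-spanner. If (i) and (ii) hold everywhere, it is one. Indeed, for $|ab|>\lambda$, applying (ii) to the point $z$ on the segment $ab$ gives $d_a(q)+t|qb|\le t|ab|$. Then $|qb|<|ab|$, and induction on $|ab|$ applies.

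In the remaining case we compute all shortest paths. This case does not arise for typical $P$. There, if (i) holds everywhere, the graph is a $t$-spanner by Lemma~\ref{lem:local}. The mandatory pair $(p,q)$ that $(*)$ provides for $(a,z)$ then satisfies $\delta(a,q)+t|qz|\le t|ap|+|pq|+t|qz|\le t\lambda$, which gives (ii).
\end{proof}

\subsection{Greedy Spanner}

Lemma~\ref{lem:local} and Theorem~\ref{thm:main} immediately give the following.

\begin{corollary}\label{cor:edge}
For fixed $t>1$ and $c>0$, with probability at least $1-n^{-c}$ all edges of the greedy spanner of a uniform $P$ have length $O(\log^{2/3}n)$.
\end{corollary}

To find the short edges we use lazy evaluation, as do Bouts, ten Brink and Buchin~\cite{framework}, and we count searches by length scale, as do Bose et al.~\cite{BCFMS}. We also use the known fact that, for fixed $t>1$, the greedy spanner of a planar point set has maximum degree $O(1)$~\cite{NS}.

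\begin{theorem}\label{thm:greedy}
There is an algorithm that computes the greedy spanner in $O(n\log^{4/3}n\,(\log\log n)^2)$ expected time on uniform $P$, and in $O(n^2\log n)$ time on every $P$.
\end{theorem}
\begin{proof}
Order the pairs by length, breaking ties in a fixed way. Call a pair \emph{open} if it has length at most $\lambda$ and no $t$-path in the current graph, which is initially empty. Each point $a$ finds its first open pair, if any, by a local search, and stores it in a common heap as its \emph{candidate}. We repeatedly extract the first candidate $ab$, stored by $a$ say, and add the edge $ab$ if the pair is still open. We then find and store a new candidate for $a$, if there is one. Such a step takes two local searches.

Pairs never reopen, so the candidate of a point is never later than any of its open pairs. Hence the extracted lengths do not decrease, and each added edge is the first open pair overall. When the heap is empty, we have exactly the greedy edges of length at most $\lambda$. We test this graph as in Theorem~\ref{thm:test}. If it is a $t$-spanner, it is the greedy spanner. Otherwise $P$ is atypical by Lemma~\ref{lem:local}, and we run the algorithm of~\cite{BCFMS}.

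It remains to count the candidates of a point $a$. Suppose that two consecutive ones, $ab$ and $ab'$, have lengths in $[\ell,2\ell]$. The pair $ab'$ is open when stored and is no longer open once it has been processed. In between, an edge of a $t$-path from $a$ to $b'$ was added. This edge has length in $[\ell,2\ell]$ and lies within distance $2t\ell$ of $a$. Different candidates $ab'$ give different edges.

There are only $O(1)$ such edges. To see this, partition the disc of radius $2t\ell$ around $a$ into $O(1)$ parts of diameter at most $\frac{t-1}{2t}\ell$. Suppose that two such edges $p'q'$ and $pq$ were added in this order, with $p,p'$ in one part and $q,q'$ in one part. Just before $pq$ was added, all pairs shorter than $\ell$ had $t$-paths. So $\delta(p,q)\le(t-1)\ell+|p'q'|\le t|pq|$ at that time, a contradiction.

Thus $a$ has $O(1)$ candidates in each dyadic range of lengths between its nearest-neighbor distance $\nu_a$ and $\lambda$. Since $\Pr(\nu_a\le x)\le\pi x^2$, it has $O(\log\lambda)$ candidates in expectation. On typical $P$ each costs $O(\log n+\lambda^2\log\lambda)$ time, by the degree bound. The expected total is $O(n\lambda^2\log^2\lambda)$, as claimed. For the worst-case bound, move and scale the input into $Q$ if necessary, interleave this algorithm with that of~\cite{BCFMS}, and stop when either finishes.
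\end{proof}

\section{Conclusion}

The local bridgedness of uniform point sets follows from one inequality in a rectangle, independent trials in its cells, and a union bound. The resulting radius $O(\log^{2/3}n)$ improves the bound of~\cite{ABBB}. Corollary~\ref{cor:edge} also shows that the growth rate $\log n/\log\log n$, which the experiments there suggest for the longest greedy edge, cannot persist asymptotically. Our constants are large, so this says nothing about the instance sizes that were tested. We leave open the true order of the longest greedy edge.

\end{document}
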